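# A short proof of the rigidity of domain walls in Rabi-coupled condensates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aftalion, Farina and Nguyen proved that positive domain walls of the Rabi-coupled Gross–Pitaevskii system are one-dimensional, monotone and unique up to translation. We give a short proof that uses only the scalar maximum principle and interior elliptic estimates. The sharp a priori bounds follow from two one-line inequalities, and a single sliding argument then gives all three conclusions. Two appendices, which the proof does not use, recover the Liouville theorem of the same authors and show that the sign condition cannot be omitted.

## 1. Introduction

Let $N\ge1$, $\alpha>0$, $\omega>0$ and $k=\omega/\alpha$. Consider in $\mathbb R^N$ the system

$$
\begin{aligned}
\Delta u&=u(u^2+v^2-1)+\alpha v(uv-k),\\
\Delta v&=v(u^2+v^2-1)+\alpha u(uv-k).
\end{aligned}\tag{1}
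$$

Except in Appendix A we assume $k<\frac12$. Define $0<a<b$ by $a^2+b^2=1$ and $ab=k$. A **wall** is a classical solution of (1) with $u,v\ge0$ such that, uniformly in $(x_1,\dots,x_{N-1})$,

$$
(u,v)\to(a,b)\ \text{ as }x_N\to-\infty,\qquad (u,v)\to(b,a)\ \text{ as }x_N\to+\infty. \tag{2}
$$

No boundedness or energy condition is assumed.

**Theorem 1** (Aftalion–Farina–Nguyen [1, Theorem 1.1]). *Every wall depends only on $x_N$ and satisfies $\partial_Nu>0>\partial_Nv$. Any two walls are translates of one another in the $x_N$ direction.*

The theorem in [1] is worded for "all solutions", but it concerns positive ones. Its proof rests on [1, Proposition 1.2], which assumes positivity; see also the opening of [1, §4]. Appendix B shows that the statement is false without a sign condition.

### Previous work

For $\omega=0$, symmetry and monotonicity are due to Farina, Sciunzi and Soave [7], and uniqueness of the monotone profile to Aftalion and Sourdis [2]. For $\omega>0$, the only proof I know is that of [1]. The later paper [11] quotes both the symmetry theorem and the a priori bounds from there. The proof in [1] has four parts.

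1. The bounds $u^2+v^2\le1$ and $uv\ge k$ come from Kato's inequality, a lemma of Brezis, an auxiliary Allen–Cahn minimizer, and a nonlinear bootstrap with a case distinction in $\alpha$.
2. Monotonicity in $x_N$ comes from moving planes, with integral estimates and an iteration lemma.
3. Symmetry comes from further integral estimates for the linearized system and a continuation over directions.
4. Uniqueness comes from sliding, using exact exponential asymptotics obtained from stable manifold theory.

### What is new

We replace part 1 by an explicit barrier and the inequalities (5) and (6) below. We replace parts 2–4 by one sliding argument. This is possible because, in the region given by the bounds, a point is close to a limit state as soon as *one* of its coordinates is. The tails can then be handled by a pointwise estimate (Lemma 4). The proof needs no integral estimates, moving planes, continuation over directions or decay rates, and it uses no result of [1]. The counterexample in Appendix B is also new, as far as I know.

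Several ideas are borrowed. Playing $\sup(u^2+v^2)$ against $\inf uv$ comes from [1], and the barrier is of Keller–Osserman type [9, 10]. The sliding method is due to Berestycki and Nirenberg [5]. Berestycki, Hamel and Monneau [4] applied it to the scalar analogue of Theorem 1, and [12] uses it for the monotonicity of one-dimensional heteroclinics of systems. The quantity $|w^+|$ in Lemma 4 is a pointwise counterpart of the integrals used in [1, 7].

### Tools

We use two textbook facts [8, Chapters 3, 4 and 6].

* **Strong maximum principle.** If $f\in C^2(\mathbb R^N)$, $f\ge0$, and $\Delta f\le c(x)f$ with $c$ locally bounded, then $f>0$ or $f\equiv0$.
* **Compactness.** Solutions of (1) are smooth. Every uniformly bounded sequence of solutions has a subsequence converging in $C^2_{\rm loc}$ to a solution.

## 2. The range of a wall

**Lemma 2.** *Every wall satisfies $u^2+v^2\le1$ and $uv\ge k$.*

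*Proof.* Put $A=u^2+v^2$ and $p=uv$. Since $\Delta u\le(A+\alpha v^2)u$, we have $u>0$, and likewise $v>0$. Thus $0<2p\le A$. By (1),

$$
\tfrac12\Delta A=|\nabla u|^2+|\nabla v|^2+A(A-1)+2\alpha p(p-k), \tag{3}
$$

$$
\Delta p=2\nabla u\cdot\nabla v+2p(A-1)+\alpha A(p-k). \tag{4}
$$

*Boundedness.* By (3), $\Delta A\ge2A(A-1-\omega)$. Fix $x^0$, let $\eta=1-|x-x^0|^2$, and let $C$ be the maximum of $\eta^2A$ on the unit ball about $x^0$. In that ball, $\Delta(\eta^{-2})\le(4N+24)\eta^{-4}$. At a maximum point, $C\eta^{-2}$ touches $A$ from above, so

$$
2A(A-1-\omega)\le\Delta A\le(4N+24)A\eta^{-2}.
$$

Multiplying by $\eta^2/(2A)$ gives $A(x^0)\le C\le2N+13+\omega$.

Consequently, any sequence of translates $(u,v)(\cdot+x^n)$ has a subsequence converging to a positive solution. Indeed, if $x^n_N$ is bounded, the limit is again a wall, because (2) is uniform. If $x^n_N\to\pm\infty$, the limit is one of the constants in (2).

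*The sharp bounds.* Let $M=\sup A$ and $m=\inf p$. By (2), $M\ge1$ and $m\le k$.

Translating along a maximizing sequence for $A$, we obtain a positive solution with $A\le M=A(0)$ and $p\ge m$. At the origin $\Delta A\le0$, so (3) gives

$$
M-1\le\frac{2p}{A}\,\alpha(k-p)\le\alpha(k-m). \tag{5}
$$

Translating instead along a minimizing sequence for $p$, we obtain a positive solution with $p\ge m=p(0)$ and $A\le M$. At the origin $\Delta p\ge0$. There also $v\nabla u+u\nabla v=0$, so $\nabla u\cdot\nabla v\le0$. Hence (4) gives

$$
\alpha(k-m)\le2m\Big(1-\frac1A\Big)\le\frac{2m}{M}(M-1). \tag{6}
$$

Since $2m/M\le2k<1$, inequalities (5) and (6) force $M=1$, and then $m=k$. ∎

## 3. Comparing two walls

From now on we write a wall as $z=(z_1,z_2)=(u,-v)$. We order vectors componentwise and put $z^t(x)=z(x+te_N)$. System (1) becomes

$$
\Delta z=\nabla F(z),\qquad F(z)=\tfrac14(|z|^2-1)^2+\tfrac\alpha2(z_1z_2+k)^2 .
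$$

A wall runs from the bottom state $B=(a,-b)$ to the top state $T=(b,-a)$. By Lemma 2, it takes values in the compact convex set

$$
K=\{(u,-v):\ u,v>0,\ u^2+v^2\le1,\ uv\ge k\}.
$$

We need three properties.

**(a)** *$F_{12}<0$ on $K$.* Indeed, $F_{12}=\alpha k-2(1+\alpha)uv$.

**(b)** *$D^2F$ is positive definite at $B$ and $T$.* At these points its quadratic form is $2(z_1\xi_1+z_2\xi_2)^2+\alpha(z_2\xi_1+z_1\xi_2)^2$, and $z_1^2\ne z_2^2$.

**(c)** *On $K$, each coordinate is maximal only at $T$ and minimal only at $B$.* Indeed, $u^2(1-u^2)\ge u^2v^2\ge k^2$ on $K$. This gives $a\le u\le b$, and it forces $uv=k$ when $u\in\{a,b\}$. The same holds with $u$ and $v$ exchanged.

If $y$ and $z$ are walls, their difference $w=y-z$ solves

$$
\Delta w=H(x)w,\qquad H=\int_0^1D^2F(z+\theta w)\,d\theta. \tag{7}
$$

By (a) and the convexity of $K$, the off-diagonal entries of $H$ are negative.

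**Lemma 3.** *Let $w\ge0$ solve $\Delta w=Hw$ in $\mathbb R^N$, where $H$ is continuous with negative off-diagonal entries. If one component of $w$ vanishes somewhere, then $w\equiv0$.*

*Proof.* Suppose, say, that $w_1$ vanishes somewhere. Since $\Delta w_1\le H_{11}w_1$, we get $w_1\equiv0$. The first equation then reads $H_{12}w_2\equiv0$. ∎

**Lemma 4.** *For any walls $y,z$ there is $R>0$ such that the following holds for every $t\in\mathbb R$. If $y\le z^t$ on the possibly empty slab $\{-R\le x_N\le R-t\}$, then $y\le z^t$ on $\mathbb R^N$.*

*Proof.* By (b), there are $c>0$ and open discs $U_B\ni B$ and $U_T\ni T$ on which $D^2F\ge cI$. By (c) and the compactness of $K$, there is $\delta>0$ such that, for $\xi\in K$ and either index $i$,

$$
\xi_i>T_i-\delta\ \Rightarrow\ \xi\in U_T,\qquad \xi_i<B_i+\delta\ \Rightarrow\ \xi\in U_B .
$$

Choose $R$ so that $|z-T|<\delta$ for $x_N>R$ and $|y-B|<\delta$ for $x_N<-R$.

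Let $w=y-z^t$, with componentwise positive and negative parts $w^\pm\ge0$. Let $H$ be the matrix (7) for the pair $y,z^t$. If $w_i(x)>0$, then $x$ lies outside the slab, and there are two possibilities.

* If $x_N>R-t$, then $y_i(x)>z^t_i(x)>T_i-\delta$, so both $y(x)$ and $z^t(x)$ lie in $U_T$.
* If $x_N<-R$, then $z^t_i(x)<y_i(x)<B_i+\delta$, so both lie in $U_B$.

Hence $H\ge cI$ wherever $w^+\ne0$.

Let $\varepsilon>0$. As $w$ is bounded, $|w^+|-\varepsilon|x|^2$ attains its maximum at some point $x^\varepsilon$. Suppose $w^+(x^\varepsilon)\neq0$, and let $e$ be the unit vector in its direction. Then $e\cdot w\le|w^+|$ everywhere, with equality at $x^\varepsilon$. So the smooth function $e\cdot w-\varepsilon|x|^2$ is also maximal at $x^\varepsilon$, and at that point

$$
2N\varepsilon\ \ge\ e\cdot Hw\ \ge\ e\cdot Hw^+\ \ge\ c\,|w^+|.
$$

For the middle inequality, note that $e_iw_i^-=0$ at $x^\varepsilon$, so $e\cdot Hw^-=\sum_{i\ne j}e_iH_{ij}w_j^-\le0$.

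Thus $|w^+(x^\varepsilon)|\le2N\varepsilon/c$ in every case. Therefore $|w^+(x)|\le\varepsilon|x|^2+2N\varepsilon/c$ for all $x$. Let $\varepsilon\to0$. ∎

## 4. Proof of Theorem 1

**Sliding.** Let $y,z$ be walls, and set

$$
\tau=\sup\{t\in\mathbb R:\ y\le z^t\text{ fails at some point}\}.
$$

This set is nonempty, because $z^t\to B$ pointwise as $t\to-\infty$. Also $\tau\le2R$, because the slab in Lemma 4 is empty for $t>2R$. By continuity,

$$
y\le z^t\quad\text{for all }t\ge\tau. \tag{8}
$$

Choose $t_n\to\tau$ in the set. By Lemma 4, after passing to a subsequence, there are an index $i$ and points $x^n$ with

$$
-R\le x^n_N\le R-t_n,\qquad y_i(x^n)>z_i^{t_n}(x^n).
$$

Along a further subsequence, $x^n_N\to\ell\in\mathbb R$, and $y(\cdot+x^n)$ and $z(\cdot+x^n)$ converge to walls $\bar y$ and $\bar z$. They satisfy $\bar y\le\bar z^\tau$ and $\bar y_i(0)=\bar z_i^\tau(0)$. Lemma 3, applied to $\bar z^\tau-\bar y$, gives

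$$
\bar y=\bar z^\tau. \tag{9}
$$

**Symmetry.** Take $y=z(\cdot+h)$ with $h_N=0$. Then $\bar y=\bar z(\cdot+h)$, so (9) says that $\bar z$ is invariant under translation by $\tau e_N-h$. Since $\bar z$ has different uniform limits as $x_N\to\pm\infty$, this forces $\tau=0$. By (8),

$$
z(\cdot+h)\le z^t\qquad\text{whenever } h_N=0\text{ and }t\ge0. \tag{10}
$$

Taking $t=0$ and using both $h$ and $-h$ shows that $z$ depends only on $x_N$.

**Monotonicity.** Taking $h=0$ in (10) gives $w:=\partial_Nz\ge0$. We have $\Delta w=D^2F(z)w$, and $w\not\equiv0$ by (2). By (a) and Lemma 3, both components of $w$ are positive. That is, $\partial_Nu>0>\partial_Nv$.

**Uniqueness.** Let $y,z$ be any two walls. We now know that they depend only on $x_N$, so $\bar y=y^\ell$ and $\bar z=z^\ell$. Then (9) says $y=z^\tau$. ∎

## Appendix A. Solutions with no condition at infinity

The argument of Lemma 2 also gives the bounds without (2), as in [1, Proposition 1.2], together with the Liouville theorem [1, Theorem 1.3].

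**Proposition 5.** *Let $\alpha,\omega>0$, and let $(u,v)$ be any positive solution of (1). If $k<\frac12$, then $u^2+v^2\le1$ and $uv\ge k$. If $k\ge\frac12$, then $u\equiv v\equiv c_0:=\sqrt{(1+\omega)/(2+\alpha)}$.*

*Proof.* The proof that $A$ is bounded did not use (2). We next bound $s=u+v$ from below. It solves $\Delta s=(A+\alpha p-1-\omega)s$. Given $x^0$, let

$$
\varphi(x)=\prod_{j=1}^N\cos\big(\sqrt{\omega/N}\,(x_j-x_j^0)\big),\qquad\text{so that}\quad\Delta\varphi=-\omega\varphi.
$$

In the open cube about $x^0$ bounded by the zeros of $\varphi$, the ratio $s/\varphi$ has a minimum point $x^1$. There $\Delta s\ge-\omega s$, so $1\le A+\alpha p\le(1+\alpha)s^2$. Hence $s(x^0)\ge s(x^1)\ge(1+\alpha)^{-1/2}$.

Every limit of translates therefore has $u+v>0$. It is positive, since at a zero of $u$ we would have $0\le\Delta u=-\omega v<0$, and similarly for $v$. The derivation of (5) and (6) now gives

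$$
M-1\le\alpha(k-m)^+,\qquad\alpha(k-m)\le\frac{2m}M(M-1).
$$

If $2m<M$, these inequalities force $M\le1$ and $m\ge k$, and in particular $k<\frac12$. Otherwise $2m=M$, so $A\equiv2p\equiv M$. Then $u\equiv v$ is constant, and (1) shows that the constant is $c_0$. When $k<\frac12$ this solution also satisfies the bounds, since $k<c_0^2<\frac12$. ∎

## Appendix B. The sign condition cannot be omitted

**Proposition 6.** *If $0<\alpha<2$ and $0<\omega<\alpha/2$, then (1)–(2) has a solution, depending only on $x_N$, for which $u+v$ changes sign.*

This solution violates the conclusion of Theorem 1, since monotonicity would give $a\le u,v\le b$. We make no claim about sign-changing solutions for $\alpha\ge2$. The proof uses convexity in the squared unknowns, as in [3], and two-point rearrangement [6].

*Proof.* Put $s=u+v$, $d=u-v$, $s_0=b+a$, $d_0=b-a$, $S=s^2-s_0^2$ and $D=d^2-d_0^2$. In one variable, (1) becomes

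$$
s''=(\beta S+\gamma D)s,\qquad d''=(\gamma S+\beta D)d,\qquad \beta=\tfrac{2+\alpha}4>\gamma=\tfrac{2-\alpha}4>0. \tag{11}
$$

A solution on $[0,\infty)$ with $s'(0)=d(0)=0$ extends to $\mathbb R$, with $s$ even and $d$ odd. It suffices to find such a solution that tends to $(s_0,d_0)$ and has $s$ changing sign.

*Step 1: an observation.* For a solution of (11) on $\mathbb R$ with $S,D\to0$ at $\pm\infty$,

$$
s>0\text{ on }\mathbb R\ \Rightarrow\ S\ge0\ge D,\qquad d>0\text{ on }\mathbb R\ \Rightarrow\ D\ge0\ge S. \tag{12}
$$

By symmetry it suffices to treat $s>0$. Let $\sigma=-\inf S\ge0$ and $\rho=\sup D\ge0$. If $\sigma>0$, evaluating (11) at a minimum of $s$ gives $\beta\sigma\le\gamma\rho$. If $\rho>0$, evaluating it at a maximum of $|d|$ gives $\beta\rho\le\gamma\sigma$. Each inequality is trivial when its left side vanishes. Since $\gamma<\beta$, we get $\sigma=\rho=0$.

*Step 2: prescribing a zero of $s$.* For $L>0$, minimize

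$$
E(s,d)=\int_0^\infty\Big[\tfrac12(s'^2+d'^2)+\tfrac14(\beta S^2+2\gamma SD+\beta D^2)\Big]dx
$$

over pairs $(s,d)\in(s_0,d_0)+H^1(0,\infty)^2$ with $s,d\ge0$, $d(0)=0$ and $s(L)=0$. On this class $E$ controls $\|(s-s_0,d-d_0)\|_{H^1}^2$, so a minimizer $(s_L,d_L)$ exists.

The minimizer is unique. Indeed, the componentwise root mean square of two distinct minimizers is admissible. Its gradient term is at most the average of theirs, and its potential term is strictly less than the average, by strict convexity in $(S,D)$.

Since $E(|s|,|d|)=E(s,d)$, the constraint $s,d\ge0$ does not restrict variations. So (11) holds away from $x=L$, the function $d_L$ is $C^1$ across $L$, and $s_L'(0)=0$. Put

$$
\lambda(L)=-s_L'(L-),\qquad\mu(L)=s_L'(L+).
$$

We have $\mu(L)>0$, since otherwise ODE uniqueness would give $s_L\equiv0$ on $[L,\infty)$.

Both slopes are continuous in $L$. To see this, let $L_n\to L$ and use dilations of $(s_L,d_L)$ as competitors. By lower semicontinuity, every weak limit point of $(s_{L_n},d_{L_n})$ is a minimizer for $L$. By uniqueness, the sequence converges locally uniformly to $(s_L,d_L)$. Integrating (11) on each side of $L_n$ then shows that the slopes converge.

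If $\lambda(L)=\mu(L)$, reversing the sign of $s_L$ on $[0,L]$ gives the required solution. By the intermediate value theorem, it remains to find one $L$ with $\lambda<\mu$ and one with $\lambda\ge\mu$.

*Step 3: small $L$.* Since $\beta S+\gamma D\ge-(1+\omega)$, testing (11) with $s_L$ gives

$$
\int_0^Ls_L'^2\le(1+\omega)\int_0^Ls_L^2\le(1+\omega)L^2\int_0^Ls_L'^2 .
$$

For small $L$ this forces $s_L\equiv0$ on $[0,L]$, so $\lambda(L)=0<\mu(L)$.

*Step 4: large $L$.* Piecewise linear competitors show that $E(s_L,d_L)$ is bounded for $L\ge1$. So, along a sequence $L\to\infty$, the pairs $(s_L,d_L)$ converge in $C^2_{\rm loc}[0,\infty)$ and the pairs $(s_L,d_L)(2L+\cdot)$ converge in $C^2_{\rm loc}(\mathbb R)$. Both limits are nonnegative solutions of finite energy, so they tend to $(s_0,d_0)$ at infinity.

Extend the first limit to $\mathbb R$ with $s$ even and $d$ odd. By ODE uniqueness it has $s>0$, so $s\ge s_0$ by (12). In fact $s(0)>s_0$: otherwise $s$ would have a minimum at $0$ with $s''(0)=-\gamma d_0^2s_0<0$. The second limit has $d>0$, again by ODE uniqueness, so it has $s\le s_0$ by (12). Hence, for some large $L$,

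$$
s_L(0)>s_L(2L),\qquad d_L(0)=0\le d_L(2L). \tag{13}
$$

For this $L$, rearrange the minimizer on $[0,2L]$ as follows. For each $t\in[0,L]$, assign the larger of $s_L(L\pm t)$ and the smaller of $d_L(L\pm t)$ to the point $L-t$. Assign the other two values to $L+t$.

By (13), the values at $0$ and $2L$ do not change, so the new pair is admissible. Every term of $E$ is preserved except $\frac\gamma2\int SD$. That term does not increase, because $\gamma>0$ and the values of $S$ and $D$ at $L\pm t$ are now oppositely ordered. By uniqueness, the new pair equals $(s_L,d_L)$. Thus $s_L(L-t)\ge s_L(L+t)$ for $0\le t\le L$, and so $\lambda(L)\ge\mu(L)$. ∎
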